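\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\st}{\textup{st}}
\newcommand{\Po}{\mathsf{P}_0}
\newcommand{\RCAo}{\mathsf{RCA}_0^{\omega}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\CA}[1]{\Pi^1_{#1}\textup{-}\mathsf{CA}_0}
\newcommand{\TRa}{\Pi^0_1\textup{-}\mathsf{TRANS}}
\newcommand{\TRb}{\Pi^1_1\textup{-}\mathsf{TRANS}}
\newcommand{\STP}{\mathsf{STP}}
\newcommand{\EXT}{\mathsf{EXT}}
\newcommand{\SFF}{\mathsf{SFF}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}
\title{The strength of Standard Part in Nonstandard Analysis}
\author{Claude}
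\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\STP_n$ be Nelson's axiom \emph{Standard Part} restricted to internal sets of objects of type $n-1$. Normann and Sanders showed that $\STP_1$, combined with \emph{Transfer} for $\Pi^1_1$-formulas, yields $\Pi^1_2$-comprehension. We prove that this is sharp, and that the next two fragments are far stronger. With the same amount of Transfer, $\STP_2$ has exactly the strength of full second-order arithmetic, and $\STP_3$ has exactly the strength of full third-order arithmetic. The same holds for the associated \emph{special fan functionals} combined with the Suslin functional. For $n\geq4$, $\STP_n$ and a fragment of standard extensionality have exactly the strength of $n$-th order arithmetic. By contrast, the \emph{weak} fan functional combined with the Turing jump functional is conservative over $\ACA$.
\end{abstract}
\maketitle

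\section{Introduction}
Nelson's internal set theory \cite{Nel} rests on three external axioms: \emph{Idealisation}, \emph{Transfer}, and \emph{Standard Part}. Fragments of Transfer are well understood, since term extraction turns them into familiar comprehension functionals. For instance, the \emph{nonstandard extensionality trick} of Sanders \cite{San} derives $\Pi^0_1$-Transfer, and with it the Turing jump functional, from a discontinuous functional.

Standard Part is harder to place. Its first fragment $\STP$ says that every binary sequence is infinitely close to a standard one. Term extraction turns $\STP$ into the \emph{special fan functional} $\Theta$, which no type two functional computes. Taken alone, $\Theta$ is as weak as $\mathsf{WKL}_0$, but together with the Turing jump it yields $\mathsf{ATR}_0$ \cite{NS1}. The paper \cite{San} closes with the problem of determining how powerful $\Theta$, its measure-theoretic relative $\Lambda$, and the nonstandard axioms behind them really are.

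The closest earlier work is \cite{NS2}. There, Normann and Sanders show that $\STP$ and $\Pi^1_1$-Transfer reach the level of $\CA2$. They also consider the compactness of function spaces, which they relate to Schweber's third-order Reverse Mathematics \cite{Sch}. To our knowledge, no matching upper bound was known, and neither was any lower bound beyond $\CA2$ for Standard Part with only $\Pi^1_1$-Transfer.

Write $\STP_n$ for Standard Part restricted to internal sets of objects of type $n-1$. Thus $\STP_1$ is $\STP$, while $\STP_2$ expresses the nonstandard compactness of $2^{\N^\N}$. Write $\Z_n$ for $n$-th order arithmetic. We obtain the following exact classification, in which the two sides have the same $\Pi^1_2$-consequences:
\[
\begin{array}{lcl}
\Pi^1_1\text{-Transfer}+\STP_1 & \equiv & \CA2,\\
\Pi^1_1\text{-Transfer}+\STP_2 & \equiv & \Z_2,\\
\Pi^1_1\text{-Transfer}+\STP_3 & \equiv & \Z_3,\\
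\text{standard extensionality up to type }n-2\ +\STP_n & \equiv & \Z_n\quad(n\geq4).
\end{array}
\]
By itself, $\Pi^1_1$-Transfer only has the strength of $\CA1$ (see \cite[\S2]{NS2}). Hence a compactness principle carries the strongest of the `Big Five' all the way through second-order arithmetic and beyond. The first three lines also hold without Nonstandard Analysis, for the associated fan functionals and the Suslin functional.

We state the classification in Section~\ref{sec2}, prove the lower bounds in Section~\ref{sec3}, and prove the upper bounds in Section~\ref{sec4}. The main idea for the lower bounds is that Standard Part provides separating sets, and that separating the graph of a \emph{canonical} witness decides whether any witness exists. Canonical witnesses are manufactured in a constructible hierarchy. Remark~\ref{credit} discusses the origins of these ingredients. In Section~\ref{sec5}, we show that $\Lambda$ adds no strength at all to the Turing jump functional, and we list the cases that are not settled here.

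\section{Standard Part and its fragments}\label{sec2}
In this section, we fix our base theory, introduce the axioms under study, and state the main theorem.

\subsection{The system $\Po$}
We use Kohlenbach's base theory $\RCAo$ \cite{Koh}. The pure types are $0$ and $n+1:=(n\to0)$. The \emph{level} of $0$ is $0$, and that of $\sigma\to\tau$ is $\max(\mathrm{level}(\sigma)+1,\mathrm{level}(\tau))$. Tuples and finite sequences of objects of level at most $k$ are coded by objects of type $k$ in the usual way \cite[\S1.8]{Tro}. We write $\sigma^*$ for finite sequences of type $\sigma$, and $Y\leq1$ if $Y$ has values in $\{0,1\}$.

The system $\Po$, called $\mathsf{RCA}_0^\Lambda$ in \cite{San}, is the version of the system of \cite{BBS} over $\RCAo$. It has a new predicate `st', and formulas without this predicate are \emph{internal}. Its basic axioms say that `st' respects equality, that closed terms are standard, and that standard objects are closed under application and under taking entries of finite sequences.\footnote{Closure under entries is a theorem of the system in \cite{BBS}, and is used freely in the literature on $\Po$. Listing it as an axiom does not affect Theorem~\ref{extract}, as its $S_{\st}$-translation is witnessed by the identity.} The remaining axioms are, for internal $\varphi$,
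\begin{gather}
(\forall^{\st}x)(\exists^{\st}y)\varphi(x,y)\to(\exists^{\st}F)(\forall^{\st}x)(\exists y\in F(x))\varphi(x,y),\tag{$\mathsf{HAC}_{\mathsf{int}}$}\\
(\forall^{\st}w)(\exists y)(\forall x\in w)\varphi(x,y)\to(\exists y)(\forall^{\st}x)\varphi(x,y),\tag{$\mathsf{I}$}
\end{gather}
where $F(x)$ and $w$ are finite sequences. We write $x\approx y$ if $x$ and $y$ agree on all standard arguments. The above codings preserve $\approx$. The formula $\varphi^{\st}$ is $\varphi$ with its quantifiers restricted to standard objects.

\begin{thm}[Term extraction; {\cite{BBS}, \cite[Cor.~2.3]{San}}]\label{extract}
If $\varphi$ is internal and $\Po\vdash(\forall^{\st}x)(\exists^{\st}y)\varphi(x,y)$, then $\RCAo\vdash(\forall x)(\exists y\in t(x))\varphi(x,y)$ for some closed term~$t$.
\end{thm}

\subsection{Axioms and functionals}
First of all, we need two fragments of Transfer. Call $g^1$ a \emph{path} of $f^1$ if $(\forall m)(f(\overline{g}m)=0)$.
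\begin{gather}
(\forall^{\st}f^1)\big[(\exists m)f(m)=0\to(\exists^{\st}m)f(m)=0\big],\tag{$\TRa$}\\
(\forall^{\st}f^1)\big[f\text{ has a path}\to f\text{ has a standard path}\big].\tag{$\TRb$}
\end{gather}
Given $\TRa$, we have $\varphi\leftrightarrow\varphi^{\st}$ for arithmetical $\varphi$ with standard parameters \cite[\S3.4]{San}. The system $\ACA^\omega$ is $\RCAo$ plus a functional $\mu$ that finds a zero of $f$ if there is one. The system $\CA1^\omega$ is $\RCAo$ plus a functional $\mu_1$ that finds a path of $f$ if there is one. The latter is a form of the Suslin functional.

Secondly, for $n\geq1$ we consider
\[
(\forall Y^n\leq1)(\exists^{\st}Z^n\leq1)(Y\approx Z).\tag{$\STP_n$}
\]
The associated \emph{special fan functional} takes $\Phi^{n\to(n-1)^*}$ to a finite sequence $\Theta(\Phi)$ of objects $Z^n\leq1$ such that
\[
(\forall\Phi)(\forall Y^n\leq1)(\exists Z\in\Theta(\Phi))(\forall x\in\Phi(Z))(Y(x)=Z(x)).\tag{$\SFF_n(\Theta)$}
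\]
In other words, $\Phi$ assigns a basic neighbourhood in the product topology to each $Z$, and $\Theta$ selects a finite sub-cover. For $n=1$, this is the functional from \cite{San,NS2}, up to notation. For $n=2$, it is a realiser of Tychonoff's theorem for $2^{\N^\N}$.

Thirdly, $\EXT_k$ is standard extensionality for all types $\sigma$ of level at most $k$:
\[
(\forall^{\st}x^\sigma,y^\sigma,F^{\sigma\to0})(x\approx y\to F(x)=F(y)).\tag{$\EXT_k$}
\]
This is void for $k\leq0$.

\subsection{The main theorem}
For $n\geq2$, the system $\Z_n$ has variables for numbers (order $0$) and for sets of orders $1,\dots,n-1$. Its axioms are the basic arithmetical ones, the induction axiom, and comprehension for all formulas. We omit extensionality, which adds no second-order consequences, as one sees by relativising to hereditarily extensional sets. Put $\mathsf T_1:=\CA2$, and $\mathsf T_n:=\Z_n$ for $n\geq2$.

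\begin{thm}\label{main}
Let $\varphi$ be a $\Pi^1_2$-sentence.
\begin{enumerate}
\item[(a)] For $n\in\{1,2,3\}$, the following are equivalent:
\begin{itemize}
\item $\mathsf T_n\vdash\varphi$;
\item $\Po+\TRb+\STP_n\vdash\varphi^{\st}$;
\item $\CA1^\omega+(\exists\Theta)\SFF_n(\Theta)\vdash\varphi$.
\end{itemize}
\item[(b)] For $n\geq4$, we have $\Z_n\vdash\varphi$ if and only if $\Po+\EXT_{n-2}+\STP_n\vdash\varphi^{\st}$.
\end{enumerate}
\end{thm}

In particular, $\TRb+\STP_2$ proves the consistency of each $\CA{k}$ but not that of $\Z_2$, while $\TRb+\STP_3$ proves the consistency of $\Z_2$.

\section{From Standard Part to full comprehension}\label{sec3}
In this section, we prove the lower bounds by building a model of $\Z_n$ out of standard objects.

\subsection{Preliminaries}
The second item below is an instance of the nonstandard extensionality trick, with Standard Part supplying the discontinuous functional.

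\begin{lem}\label{trick}
The system $\Po$ proves \textup{(i)} $\TRb\to\TRa\to\EXT_1$, and \textup{(ii)} $[\STP_3\wedge\EXT_2]\to\TRb$.
\end{lem}
\begin{proof}
For (i), apply $\TRb$ to the sequences $g$ with $f(g(0))=0$ to get $\TRa$. The latter turns $\approx$ into equality for standard objects of level one.

For (ii), let $x\approx y$ be standard of type two, and suppose $x(z)\neq y(z)$. Put $Y(v):=0$ if $v(z)=x(z)$, and $Y(v):=1$ otherwise. A standard $Z\approx Y$ has $Z(x)\neq Z(y)$, contradicting $\EXT_2$. So $\approx$ is equality for standard objects of level at most two. At level one, this gives $\TRa$. By $\mathsf{HAC}_{\mathsf{int}}$, some standard $\mu$ then satisfies $f(m)=0\to f(\mu(f))=0$ for all standard $f,m$. The case of level two extends this to all $f,m$. Hence, for standard $f$, the characteristic function of the set of paths of $f$ is standard. If it vanishes on standard inputs, then it vanishes everywhere.
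\end{proof}

By coding, $\STP_n$ implies $\STP_m$ for $m\leq n$. So each nonstandard system in Theorem~\ref{main} proves $\TRb+\EXT_{n-2}+\STP_n$. We fix a model of $\Po$ and these axioms. \emph{For the rest of Section~\ref{sec3}, all objects, functions, numbers, and quantifiers are standard, unless we say otherwise.}

A \emph{predicate} is an object with values in $\{0,1\}$. A formula $\theta(\vec x)$ is \emph{decidable} if, for some predicate $t$, it is equivalent to $t(\vec x)=1$ for all $\vec x$. It is $\Sigma$ if it is equivalent to $(\exists y)\theta'(\vec x,y)$ with $\theta'$ decidable and $y$ of any type.

\begin{lem}\label{basic}~
\begin{enumerate}
\item \textup{(Choice)} If $\theta$ is $\Sigma$ and $(\forall x)(\exists y)\theta(x,y)$, then $(\exists F)(\forall x)\theta(x,F(x))$. Hence a formula is decidable if it and its negation are $\Sigma$.
\item Decidable formulas are closed under number quantifiers and satisfy induction. Every $\Pi^1_1$-formula is decidable.
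\item \textup{(Separation)} If $A_0,A_1$ are disjoint $\Sigma$-classes of objects of level below $n$, then some predicate takes the value $i$ on $A_i$, for $i=0,1$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), absorb the existential quantifier of $\theta$ into $y$, apply $\mathsf{HAC}_{\mathsf{int}}$, and take the first correct entry.

For (2), the two Transfer axioms and $\mathsf{HAC}_{\mathsf{int}}$ provide finite lists, as functions of $f$, that contain a zero, respectively a path, of $f$ if there is one. The first list decides number quantifiers, and these allow us to test the entries of the second. Bounded search yields induction.

For (3), we may assume that $A_i=\{x^{n-1}:(\exists y)t_i(x,y)=1\}$. If $x\in A_0$ and $x'\in A_1$, then $x\neq x'$ by the internal axiom of extensionality. As in Lemma~\ref{trick}, some possibly nonstandard predicate is $0$ at $x$ and $1$ at $x'$. By $\STP_n$, some standard predicate has the same property. By Choice, we obtain such a predicate $Z_{xyx'y'}$ as a function of $x,x'$ and their witnesses $y,y'$. For a finite sequence $w$ of pairs, put
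\[
Y_w(v):=\max_{(x',y')\in w,\ t_1(x',y')=1}\ \ \min_{(x,y)\in w,\ t_0(x,y)=1}Z_{xyx'y'}(v),
\]
where $\max\emptyset=0$ and $\min\emptyset=1$. Then $t_i(x,y)=1\to Y_w(x)=i$ for all $(x,y)\in w$. By $\mathsf I$, one possibly nonstandard $Y\leq1$ satisfies these implications for all standard $x,y$. Apply $\STP_n$ to $Y$.
\end{proof}

We first recover the lower bound of \cite{NS2}, as it is the prototype for what follows.

\begin{rem}[The case $n=1$]\label{one}
The standard sets of numbers satisfy $\CA1$ by Lemma~\ref{basic}. Let $\psi(m,X)$ be $\Pi^1_1$. By Kond\^o's uniformisation theorem \cite[VI.2]{Sim}, we may assume that each $m$ has at most one witness $X$. Separate the pairs $(m,j)$ such that $j$ belongs to a witness for $m$ from those such that $j$ lies outside one. If $Z$ is the separating set, then $(\exists X)\psi(m,X)\leftrightarrow\psi(m,Z_m)$. So the standard sets satisfy $\CA2$.
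\end{rem}

From now on, $n\geq2$.

\subsection{Ordinals}
We develop ordinals over any class on which quantification is decidable.

\begin{defi}
Let $D$ be a class of objects of a fixed type of level $k\leq n-2$. Let $E$ be the class of tuples $(m,d_0,\dots,d_{l-1})$, where $m,l$ are numbers and $d_i\in D$. We call $D$ a \emph{domain of level $k$} if there are functions $\nu$ and $\epsilon$ such that:
\begin{enumerate}
\item[(D1)] $\nu$ has values in $D$, and $\nu(d)\approx d$ for $d\in D$;
\item[(D2)] $\epsilon$ has values in $E$, and each predicate $p$ that holds somewhere on $E$ holds at $\epsilon(p)$.
\end{enumerate}
\end{defi}

By $\EXT_k$, no decidable formula distinguishes objects $x\approx y$ of level $k$, so we identify them. We extend $\nu$ entrywise to a retraction onto $E$. Substituting $\nu(x)$ for $x$ lets us apply Choice and Separation to variables ranging over $E$. By (D2), \emph{decidable formulas are closed under quantifiers over $E$}, and witnesses are given by functions. Finally, elements of $E$ code numbers and, by concatenation, finite sequences of elements of $E$.

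An \emph{ordinal} over $D$ is a binary predicate $\alpha$ whose restriction to $E$ is a total preorder of its field $|\alpha|$, such that every nonempty decidable subclass of $|\alpha|$ has a least element. The members of $|\alpha|$, up to equivalence in the preorder, are its \emph{points}. We write $\alpha\res x$ for the restriction to the points below $x$, and $0$ for the empty ordinal. We call $D$ \emph{good} if `$\alpha$ is an ordinal' is decidable. By Lemma~\ref{basic}(2), $\N$ is a good domain of level $0$. Fix a good domain $D$.

\begin{lem}[Recursion]\label{rec}
Let $\alpha$ be an ordinal and $\theta(x,y,H)$ decidable. Suppose that, for $x\in|\alpha|$ and $y\in E$, its truth value depends only on the values $H(x',y')$ with $x'<_\alpha x$ and $y'\in E$. Then some predicate $H$ satisfies $H(x,y)\leftrightarrow\theta(x,y,H)$ for all $x\in|\alpha|$ and $y\in E$.
\end{lem}
\begin{proof}
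Call $H$ \emph{correct up to $x$} if it satisfies the equivalence at all $(x',y)$ with $x'\leq_\alpha x$ and $y\in E$. This is decidable. Two predicates that are correct up to $x$ agree up to $x$, since there can be no least point of disagreement. So the $\Sigma$-classes
\[
A_i:=\{(x,y): x\in|\alpha|\text{ and some }H\text{ that is correct up to }x\text{ has }H(x,y)=i\}
\]
are disjoint. Let $Z$ separate them, and suppose that $x$ is a least point at which $Z$ violates the equivalence. Let $H(x',y)$ be the truth value of $\theta(x',y,Z)$. Then $H$ agrees with $Z$ below $x$, so $H$ is correct up to $x$. Hence $Z(x,y)=H(x,y)$ for all $y\in E$, a contradiction.
\end{proof}

Being a solution of the recursion is decidable. By Choice, solutions are therefore available as functions of $\alpha$ and of any parameters.

Write $\alpha\simeq\beta$ if some decidable relation is an order isomorphism between the points of $\alpha$ and those of $\beta$. Write $\alpha<\beta$ if $\alpha\simeq\beta\res y$ for some $y\in|\beta|$. A formula is \emph{invariant} if it respects $\simeq$.

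\begin{lem}\label{ord}~
\begin{enumerate}
\item The relations $\simeq$ and $<$ are decidable, and $<$ is a linear order modulo $\simeq$.
\item Every nonempty, decidable, invariant class of ordinals has a least member, and being such a least member is decidable.
\item \textup{(Bounding)} If $x\mapsto\alpha_x$ is a function from $E$ to ordinals, then some ordinal is above all $\alpha_x$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), define $x\sim y$, for $x\in|\alpha|$ and $y\in|\beta|$, by recursion on $\alpha$ as
\[
(\forall x'<_\alpha x)(\exists y'<_\beta y)(x'\sim y')\wedge(\forall y'<_\beta y)(\exists x'<_\alpha x)(x'\sim y').
\]
The usual inductions show that $\sim$ is an isomorphism of one ordinal onto an initial segment of the other, and that such isomorphisms are unique. These inductions only quantify over $E$, so they concern decidable classes. Thus exactly one of the $\Sigma$-formulas $\alpha<\beta$, $\alpha\simeq\beta$, and $\beta<\alpha$ holds, and Choice decides which.

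For (2), take $\alpha$ in the class and consider the points $x$ such that $\alpha\res x$ is in the class.

For (3), order the pairs $(x,y)$ with $y\in|\alpha_x|$ by comparing the ordinals $\alpha_x\res y$, and add a top element. The result is an ordinal by (2), and each $\alpha_x$ is isomorphic to a proper initial segment of it.
\end{proof}

\subsection{A constructible hierarchy}
Fix a set $a$ of numbers. To each ordinal $\alpha$ we attach a structure $\LL_\alpha$ with three sorts:
\begin{itemize}
\item the numbers, with $+$, $\times$, and $a$;
\item the points of $\alpha$, with their order;
\item the finite sequences of points, with their length and the relation `$x$ is the $i$-th entry of $s$'.
\end{itemize}
For a point $\beta$, the substructure built on the points below $\beta$ is also written $\LL_\beta$. There is one further relation $T(\beta,e,s)$. It says that $s$ is a sequence of points below $\beta$, and that $e$ codes a formula and an assignment under which this formula is true in $\LL_\beta$. The points and sequences in the assignment are specified by positions in $s$.

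Tarski's clauses define $T$, as well as satisfaction for $\LL_\alpha$ itself, by recursion first on $\beta$ and then on the length of the formula. By Lemma~\ref{rec}, both relations are decidable, uniformly in $\alpha$. The clauses for $T$ form a single sentence $\tau$ in the language of $\LL_\alpha$. By induction,
\begin{equation}\label{uniq}
\text{on a given ordinal, $T$ is the only decidable relation satisfying $\tau$.}
\end{equation}
Hence decidable order isomorphisms, even between ordinals over different domains, are isomorphisms of these structures. We regard $\LL_\kappa$ as a substructure of $\LL_\lambda$ when $\kappa\leq\lambda$, and $\kappa$ as a point of $\lambda$ when $\kappa<\lambda$.

Let $S_\kappa$ be the class of pairs $(m,s)$, where $m$ is a number and $s$ is a finite sequence of points of $\kappa$. Call $\lambda\geq\kappa$ \emph{$\kappa$-generated} if, for some sequence $p$ in $\LL_\lambda$, every point is definable in $\LL_\lambda$ from $p$ and a sequence of points of $\kappa$. This is decidable and invariant. Note that $\kappa$ is $\kappa$-generated.

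\begin{lem}[Condensation]\label{cond}
Let $\kappa\leq\lambda$ and $X=\{u\in S_\kappa:\LL_\lambda\models\psi(u,p)\}$. Then $X=\{u\in S_\kappa:\LL_{\bar\lambda}\models\psi(u,\bar p)\}$ for some $\kappa$-generated $\bar\lambda$ and some $\bar p$.
\end{lem}
\begin{proof}
Let $\mathfrak H$ consist of the elements definable in $\LL_\lambda$ from $p$ and some sequence of points of $\kappa$. This class is decidable and contains all numbers. Each sort has a definable well-order, where sequences are ordered by length and then lexicographically. So $\mathfrak H$ is an elementary substructure by the Tarski--Vaught argument. By induction on the length, a sequence is in $\mathfrak H$ exactly when all its entries are.

Let $\bar\lambda$ be the restriction of $\lambda$ to the points in $\mathfrak H$. Since $\mathfrak H\models\tau$, we have $\mathfrak H=\LL_{\bar\lambda}$ by \eqref{uniq}. Now $\kappa$ is an initial segment of $\bar\lambda$, and elementarity yields both claims with $\bar p=p$.
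\end{proof}

\begin{defi}
A \emph{tower of length $m$} is a sequence of ordinals $0=\kappa_0,\kappa_1,\dots,\kappa_m$ such that, for $j<m$, every $\kappa_j$-generated ordinal is below $\kappa_{j+1}$. An \emph{$a$-model} is a model of $\Z_n$ whose numbers are the standard numbers, and whose sets of numbers are decidable and include $a$.
\end{defi}

\begin{lem}\label{tower}
If there is a tower of length $n-1$, then there is an $a$-model.
\end{lem}
\begin{proof}
Let the variables of order $j$ range over $S_{\kappa_j}$, where $S_0$ is identified with the numbers. Declare $u$ a member of $v$ if $v=(e,\langle\beta\rangle*p)$, both $u$ and $p$ lie in $\LL_\beta$, and $e$ codes a formula $\psi$ with $\LL_\beta\models\psi(u,p)$. This relation is decidable, so the induction axiom holds. It is also definable from $T$.

Hence any class $X\subseteq S_{\kappa_j}$ with $j\leq n-2$ that is definable with parameters in our model is definable with parameters in $\LL_{\kappa_{n-1}}$. By Lemma~\ref{cond}, $X$ is the extension of some $v=(e,\langle\bar\lambda\rangle*\bar p)$ with $\bar\lambda$ being $\kappa_j$-generated. Then $\bar\lambda<\kappa_{j+1}$, so $v\in S_{\kappa_{j+1}}$. This proves comprehension. The same argument applies to $X=a$.
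\end{proof}

\subsection{The selection trick}\label{sel}
In this section, we assume that there is \emph{no} tower of length $n-1$ over $D$. This assumption gives every ordinal a canonical copy.

\begin{lem}\label{canon}
There is a function $c$, whose values are ordinals, such that $c(\alpha)\simeq\alpha$ for every ordinal $\alpha$, and $\alpha\simeq\beta$ implies $c(\alpha)\approx c(\beta)$.
\end{lem}
\begin{proof}
For some $\kappa$, the $\kappa$-generated ordinals are unbounded, as otherwise we could build a tower in $n-1$ steps. Fix such a $\kappa$. Given an ordinal $\alpha$, let $\lambda$ be a least $\kappa$-generated ordinal above $\alpha$, and let $p$ be the least sequence witnessing that it is $\kappa$-generated. Choice provides $\lambda$ and $p$ as functions of $\alpha$.

The field of $c(\alpha)$ consists of the codes in $E$ of pairs $(e,s)\in S_\kappa$ such that formula $e$ defines, in $\LL_\lambda$ from $p$ and $s$, a point below $\alpha$. Order these pairs as the points they define are ordered. Then $c(\alpha)\simeq\alpha$, and the values of $c(\alpha)$ on $E\times E$ depend only on the isomorphism type of $\alpha$. After composing with $\nu$, the same holds for all its values. If $\alpha$ is not an ordinal, put $c(\alpha):=c(0)$.
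\end{proof}

\begin{lem}[Selection]\label{select}
Let $\theta(u,\alpha)$ be decidable and invariant in the ordinal $\alpha$, with $u$ of level below $n$. There is a function $u\mapsto\alpha_u$ to ordinals such that $(\exists\alpha)\theta(u,\alpha)\leftrightarrow\theta(u,\alpha_u)$. In particular, $(\exists\alpha)\theta(u,\alpha)$ is decidable.
\end{lem}
\begin{proof}
Consider the classes
\[
A_i:=\{(u,x,y):\text{some least $\alpha$ with $\theta(u,\alpha)$ has }c(\alpha)(x,y)=i\}.
\]
They are $\Sigma$ by Lemma~\ref{ord}(2) and disjoint by Lemma~\ref{canon}. Their members have level below $n$, so some $Z$ separates them. Let $\alpha_u$ be $\lambda x,y.Z(u,x,y)$ if this is an ordinal, and $0$ otherwise. If $\alpha$ is least with $\theta(u,\alpha)$, then $\alpha_u\approx c(\alpha)$. So $\alpha_u\simeq\alpha$, and $\theta(u,\alpha_u)$ holds by invariance.
\end{proof}

This proof does not use standard extensionality for ordinals or for $u$.

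\begin{lem}[Closure]\label{clos}
Let $\theta(\alpha,\beta)$ be decidable and invariant, and suppose $(\forall\alpha)(\exists\beta>\alpha)\theta(\alpha,\beta)$. Every $\alpha_0$ begins a sequence $\alpha_0<\alpha_1<\cdots$ such that $\theta(\alpha_i,\alpha_{i+1})$ holds for all $i$. This sequence has a supremum $\lambda$, and each member of $S_\lambda$ lies in some $S_{\alpha_i}$.
\end{lem}
\begin{proof}
Using Choice, let $F(\alpha):=c(\beta)$ for a least $\beta>\alpha$ with $\theta(\alpha,\beta)$. Put $F(\alpha):=0$ if $\alpha$ is not an ordinal. The values of $F(\alpha)$ depend only on the values of $\alpha$ on $E\times E$. So Lemma~\ref{rec} lets us iterate $F$ along the numbers. The supremum exists by Lemma~\ref{ord}, and the last claim follows by induction on the length of sequences.
\end{proof}

Let $\LL_\infty$ be the union of all $\LL_\alpha$. Its points are all ordinals modulo $\simeq$, and its sequences are all finite sequences of ordinals. Define $S_\infty$ accordingly.

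\begin{lem}\label{top}
If there is a tower of length $n-2$, then there is an $a$-model.
\end{lem}
\begin{proof}
First of all, for each fixed formula, truth in $\LL_\infty$ is decidable and invariant. This is clear for atomic formulas, and is preserved by connectives and number quantifiers. Lemma~\ref{select} handles quantifiers over points, because the other free variables have level at most $k+1\leq n-1$. By Bounding, a quantifier over sequences amounts to a quantifier over ordinals $\alpha$ followed by one over $S_\alpha$.

Secondly, we prove reflection. Fix a formula $\psi$, written without universal quantifiers, and an ordinal $\alpha_0$. Let $\theta(\alpha,\beta)$ say that each existential subformula of $\psi$ with parameters from $\LL_\alpha$ that holds in $\LL_\infty$ has a witness (in the sense of $\LL_\infty$) lying in $\LL_\beta$. This is decidable and invariant. By Choice and Bounding, Lemma~\ref{clos} applies. For the resulting $\lambda>\alpha_0$, induction on subformulas shows that $\psi$ is absolute between $\LL_\lambda$ and $\LL_\infty$.

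Finally, extend the tower by $\kappa_{n-1}:=\infty$ and repeat the proof of Lemma~\ref{tower}. A class $X\subseteq S_{\kappa_j}$ with $j\leq n-2$ that is definable in $\LL_\infty$ is now definable in some $\LL_\lambda$ with $\lambda\geq\kappa_j$, so Lemma~\ref{cond} applies as before.
\end{proof}

\subsection{Moving up one type}
Next, we show that the canonical copies themselves form a good domain, over which towers become longer.

\begin{lem}\label{step}
Let $D$ be a good domain of level $k\leq n-3$ with a tower of length $k$, but none of length $n-1$. Then there is a good domain $D^+$ of level $k+1$ with a tower of length $k+1$.
\end{lem}
\begin{proof}
Let $D^+$ be the class of objects $x$ with $x\approx c(\alpha)$ for some $\alpha$, and let $E^+$ be the associated class of tuples. In this proof, $\alpha,\beta,\kappa$ denote ordinals over $D$. Note that $\EXT_{k+1}$ holds. Define $j_\alpha:S_\alpha\to E^+$ by
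\[
j_\alpha(m,\langle x_0,\dots,x_{l-1}\rangle):=(m,c(\alpha\res x_0),\dots,c(\alpha\res x_{l-1})).
\]
Its range $E^+_\alpha$ consists, up to $\approx$, of the tuples whose ordinal entries are below $\alpha$. By Bounding, these ranges exhaust $E^+$.

First of all, $D^+$ is a domain. The function $c$ witnesses (D1). For a predicate $p$, the formula $(\exists u\in S_\alpha)\,p(j_\alpha(u))$ is decidable, and it is invariant in $\alpha$ by $\EXT_{k+1}$. Since $p$ has level $k+2<n$, Lemma~\ref{select} finds a suitable $\alpha$ if there is one. A search through $S_\alpha$ then yields (D2).

Secondly, $D^+$ is good. Being a total preorder on a subclass of $E^+$ is now decidable. For such a preorder $\rho$, let $\rho_\alpha$ be its pull-back along $j_\alpha$. We claim that
\begin{equation}\label{wf}
\rho\text{ is an ordinal over }D^+\iff(\forall\alpha)(\rho_\alpha\text{ is an ordinal over }D).
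\end{equation}
The formula after $(\forall\alpha)$ is decidable and invariant, so the right-hand side is decidable by Lemma~\ref{select}.

For the forward direction, let $X\subseteq|\rho_\alpha|$ be nonempty and decidable. Take a $\rho$-least $z$ such that $j_\alpha(u)\leq_\rho z$ for some $u\in X$. Any such $u$ is least in $X$. For the converse, suppose that a nonempty decidable $X\subseteq|\rho|$ has no least element. Let $\theta(\alpha,\beta)$ say that below each member of $X\cap E^+_\alpha$ there is a member of $X\cap E^+_\beta$. By Choice and Bounding, Lemma~\ref{clos} applies. Start from an $\alpha_0$ with $X\cap E^+_{\alpha_0}\neq\emptyset$, and let $\beta$ be the resulting supremum. Then $j_\beta^{-1}(X)$ is nonempty and has no least element, so $\rho_\beta$ is not an ordinal.

Thirdly, we lengthen the tower. Let $\Omega$ be the order $\leq$ on $D^+$, viewed as a relation on $E^+$. It is an ordinal over $D^+$ by Lemma~\ref{ord}(2). The map $x\mapsto c(\alpha\res x)$ is an isomorphism from $\alpha$ onto $\alpha':=\Omega\res c(\alpha)$, and every ordinal below $\Omega$ is isomorphic to some $\alpha'$.

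We claim that each $\kappa'$-generated ordinal $\lambda$ over $D^+$ is below $\Omega$. Suppose instead that $\Omega\leq\lambda$, and let $p$ witness that $\lambda$ is $\kappa'$-generated. For $u=(e,s)\in S_\kappa$, let $\alpha_u\in D^+$ be the point of $\Omega$ that formula $e$ defines in $\LL_\lambda$ from $p$ and the image of $s$. Put $\alpha_u:=0$ if there is no such point. By (D2) for $D^+$, the assignment $u\mapsto\alpha_u$ is a function. Every ordinal over $D$ is isomorphic to one of its values, which contradicts Bounding.

Finally, let $\kappa_0,\dots,\kappa_k$ be a tower over $D$. By the claim and \eqref{uniq}, each $\kappa_j'$-generated ordinal is isomorphic to $\alpha'$ for some $\kappa_j$-generated $\alpha$. Hence $\kappa_0',\dots,\kappa_k',\Omega$ is a tower over $D^+$.
\end{proof}

\begin{thm}\label{lower}
Let $n\geq1$ and let $\varphi$ be $\Pi^1_2$. If $\mathsf T_n\vdash\varphi$, then $\Po+\TRb+\EXT_{n-2}+\STP_n\vdash\varphi^{\st}$.
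\end{thm}
\begin{proof}
Remark~\ref{one} covers $n=1$. Let $n\geq2$ and suppose that, for some $a$, there is no $a$-model. By Lemma~\ref{tower}, no good domain has a tower of length $n-1$. Start with $\N$ and the tower of length $0$, and apply Lemma~\ref{step} $n-2$ times. This yields a good domain with a tower of length $n-2$, contradicting Lemma~\ref{top}.

So there is an $a$-model for every $a$. If $\varphi$ is $(\forall a)(\exists b)\varphi_0(a,b)$ with $\varphi_0$ arithmetical, then this model provides a standard $b$ with $\varphi_0^{\st}(a,b)$. As the ambient model was arbitrary, the completeness theorem finishes the proof.
\end{proof}

\begin{rem}[Origins of the method]\label{credit}
Lemma~\ref{rec} adapts the derivation of $\mathsf{ATR}_0$ from $\Sigma^1_1$-separation \cite[V.5]{Sim}. Lemma~\ref{select} generalises the classical argument in Remark~\ref{one}. Related effects, where compactness principles acquire the strength of comprehension at uncountable cardinals, appear in work of Shore \cite{Sho}. The structures $\LL_\alpha$ present G\"odel's $L[a]$ through a recursive truth predicate on the ordinals, as in \cite{KK}, and Lemma~\ref{cond} is G\"odel's condensation argument. What we add is that these devices can be driven through all formulas, and through successive types, by Standard Part. Standard extensionality is only needed two types below the instance of Standard Part in use, which is why it comes for free when $n\leq3$.
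\end{rem}

\section{The special fan functionals}\label{sec4}
In this section, we prove the upper bounds. We construct a model for $\SFF_n$ that resembles the Kleene--Kreisel continuous functionals, with sets in the role of finite pieces of information.

\subsection{Type structures}\label{plots}
The following construction is well known; compare the C-spaces of \cite{EX}. Let $A_0$ be a set, and let $\mathcal T$ be a monoid of self-maps of a nonempty set $\C$. Let $P_0$ be a set of maps $\C\to A_0$ that contains the constant maps and is closed under precomposition with $\mathcal T$. Define sets $A_\sigma$, and sets $P_\sigma$ of maps $\C\to A_\sigma$ called \emph{plots}, as follows.
\begin{itemize}
\item $A_{\sigma\to\tau}$ consists of the maps $g:A_\sigma\to A_\tau$ such that $g\circ u\in P_\tau$ for all $u\in P_\sigma$.
\item $P_{\sigma\to\tau}$ consists of the maps $h:\C\to A_{\sigma\to\tau}$ such that $F\mapsto h(t(F))(u(F))$ is in $P_\tau$ for all $t\in\mathcal T$ and $u\in P_\sigma$.
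\end{itemize}
By induction on types, each $P_\sigma$ contains the constant maps and is closed under precomposition with $\mathcal T$. By induction on $\lambda$-terms, substituting plots for the free variables of a term yields a plot. So $A=(A_\sigma)_\sigma$ is an extensional model of the typed $\lambda$-calculus.

\subsection{Continuous functionals on classes}
We use the classical interpretation of constructible set theory in higher-order arithmetic; see \cite[VII.3--VII.6]{Sim} and \cite{Zbi}. It codes the levels of $L[a]$ along the available well-orders, and stops at the cardinal $\aleph_{\max(n-1,1)}$ of $L[a]$ if this is reached.

\begin{thm}\label{L}
Let $N\models\mathsf T_n$, and let $a$ be a set of numbers in $N$. There is a model $M$ of $V=L[a]$ with the same numbers as $N$, whose sets of numbers belong to $N$ and include $a$, such that:
\begin{itemize}
\item if $n\geq2$, then $M$ satisfies $\mathsf{ZFC}$ without Power Set, with Collection, and the $(n-2)$-fold power set of $\omega$ exists in $M$;
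\item if $n=1$, then $M$ satisfies Simpson's $\CA2^{\mathrm{set}}$, and in particular Axiom Beta, $\Sigma_1$-Separation, and $\Sigma_1$-Collection.
\end{itemize}
\end{thm}

Fix such an $M$. Below, \emph{definable} means definable in $M$ with parameters if $n\geq2$, and $\Sigma_1$-definable with parameters if $n=1$. The words `set' and `finite' refer to $M$. The function that sends a set to the set of its predecessors in the canonical well-order $<_L$ is definable.

Let $\C$ consist of all definable functions $F:M\to M$. Call a relation $R(F,\vec x)$ \emph{open} if, for some definable $U$,
\[
R(F,\vec x)\iff\text{there is a set }p\subseteq F\text{ with }U(p,\vec x).
\]
The open relations include $F(x)=y$ and all definable relations in $\vec x$. They are closed under $\wedge$, $\vee$, and $(\exists x)$, and by Collection under $(\forall x\in y)$. Consequently, they are closed under substituting for $F$ a function $t(F,\vec x)\in\C$ such that $t(F,\vec x)(y)=z$ is open.

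Let $\mathcal T$ consist of the maps $t:\C\to\C$ such that $t(F)(x)=y$ is open. Let $A_0$ be the numbers of $M$, and let $P_0$ consist of the maps $\C\to A_0$ with open graph. Let $A$ be the resulting type structure. Call $\sigma$ \emph{small} if its level is at most $\max(n-1,1)$. For small $\sigma$, let $M_\sigma$ be the class of objects of type $\sigma$ in $M$. It is a set whenever the level of $\sigma$ is below this bound.

\begin{lem}\label{small}
Let $\sigma,\tau$ be small.
\begin{enumerate}
\item $A_\tau=M_\tau$, and $P_\tau$ consists of the maps with open graph.
\item Let $\rho$ be any type and $h\in P_{\rho\to\tau}$. If $(z_p)_{p\in M}$ is a family in $A_\rho$ such that $F\mapsto z_{F(\emptyset)}$ is a plot, then $h(F)(z_p)=y$ is open.
\item $A_{\sigma\to\tau}$ consists of the definable functions $M_\sigma\to M_\tau$, and $P_{\sigma\to\tau}$ consists of the maps $h$ such that $h(F)(x)=y$ is open.
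\end{enumerate}
\end{lem}
\begin{proof}
First of all, (1) for $\tau$ implies (2). Put $t(G)(x):=G(\{x\})$. Then the map $G\mapsto h(t(G))(z_{G(\emptyset)})$ has open graph. Substitute for $G$ the function that sends $\{x\}$ to $F(x)$ and all other sets to $p$.

Secondly, (1) for $\sigma$ and $\tau$ implies (3). The closure properties of open relations show that the maps described belong to $A_{\sigma\to\tau}$ and $P_{\sigma\to\tau}$. For the converse, apply (2) with $z_p:=p$ for $p\in M_\sigma$, and a default value otherwise. The case of constant $h$ gives the claim about $A_{\sigma\to\tau}$.

Finally, we prove (1) by induction on types. It holds for type $0$ by definition. If $\sigma\to\tau$ is small, then $M_\sigma$ is a set. So the functions in (3) are sets by Collection, and $h(F)=g$ is equivalent to the open relation $(\forall x\in M_\sigma)(h(F)(x)=g(x))$.
\end{proof}

\begin{thm}\label{model}
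The structure $A$ satisfies $\CA1^\omega+(\exists\Theta)\SFF_n(\Theta)$. For $n\geq4$, it also contains a functional $\Xi$ such that
\begin{equation}\label{xi}
(\forall x^{n-2},y^{n-2})\big[x\neq y\to x(\Xi(x,y))\neq y(\Xi(x,y))\big].
\end{equation}
\end{thm}
\begin{proof}
By Lemma~\ref{small}, the objects of level at most one are those of $M$, and all definable operations between small types belong to $A$. This accounts for successor, primitive recursion, $\mu$, and $\Xi$. It also accounts for $\mu_1$, taken to be the leftmost path, which is $\Sigma_1$-definable by Axiom Beta. Quantifier-free induction holds since type one objects are sets. Quantifier-free choice of numbers follows from $\mu$. It remains to define $\Theta$.

For a set $p$, let $Z_p\in A_n$ be the characteristic function of $p\cap M_{n-1}$. Given $\Phi$, let $q_p$ be the finite partial function obtained by restricting $Z_p$ to the entries of $\Phi(Z_p)$. By Lemma~\ref{small}(2), the map $p\mapsto q_p$ is definable. Say that a finite sequence $(p_0,\dots,p_m)$ \emph{covers} if every $\{0,1\}$-valued function on $\bigcup_i\operatorname{dom}(q_{p_i})$ extends some $q_{p_i}$. We claim that some sequence covers. Suppose not.

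If $n=1$, the $q_p$ form a set by $\Sigma_1$-Separation. By weak K\"onig's lemma, some binary sequence $Y$ in $M$ extends no $q_p$. This is absurd, as $Y=Z_p$ for some $p$.

If $n\geq2$, we define $Y:M_{n-1}\to\{0,1\}$ by recursion along $<_L$. Call a partial assignment \emph{consistent} if, for any finitely many $q_p$, it has an extension that is incompatible with each of them. The empty assignment is consistent by assumption. Consistency is preserved at limits, and at each step by one of the two possible values; we choose the least such value. The resulting $Y$ is definable and extends no $q_p$.

For $F\in\C$, let $Y_F\in A_n$ be the characteristic function of $\{x\in M_{n-1}:F(x)=1\}$. The map $F\mapsto Y_F$ is a plot, so $F\mapsto\Phi(Y_F)$ has open graph. Apply this to $Y$, extended by zero. We obtain a set $d$ such that $\Phi(Z)=\Phi(Y)$ for all $Z\leq1$ in $A_n$ that agree with $Y$ on $d$. We may assume that $d\subseteq M_{n-1}$ contains the entries of $\Phi(Y)$. For $p:=\{x\in d:Y(x)=1\}$, we then have $\Phi(Z_p)=\Phi(Y)$, so $Y$ extends $q_p$. This contradiction proves the claim.

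Now let $\Theta(\Phi):=\langle Z_{p_0},\dots,Z_{p_m}\rangle$ for the $<_L$-least sequence that covers. This depends only on $\Phi$ as a function, and it satisfies $\SFF_n$. To see that $\Theta$ belongs to $A$, let $h$ be a plot of the type of $\Phi$. By Lemma~\ref{small}(2), the relation $h(F)(Z_p)=s$ is open. Hence `$\vec p$ covers for $h(F)$' and its negation are both open. As the $<_L$-predecessors of $\vec p$ form a set, `$\vec p$ is the least sequence that covers for $h(F)$' is open too. So $\Theta\circ h$ is a plot by Lemma~\ref{small}(3).
\end{proof}

\subsection{Proof of the main theorem}
Let $\varphi$ be $(\forall a)(\exists b)\varphi_0(a,b)$ with $\varphi_0$ arithmetical. Let $\Delta$ be the internal formula that specifies $\mu_1$ and states $\SFF_n(\Theta)$, together with \eqref{xi} if $n\geq4$.

First of all, if $\mathsf T_n\vdash\varphi$, then the nonstandard system in Theorem~\ref{main} proves $\varphi^{\st}$, by Lemma~\ref{trick} and Theorem~\ref{lower}.

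Secondly, suppose that this system proves $\varphi^{\st}$. We argue in $\Po$ that its axioms follow from the existence of \emph{standard} functionals satisfying $\Delta$. A standard $\mu_1$ gives $\TRb$. A standard $\Xi$ turns $\approx$ into equality for standard objects of level at most $n-2$, which gives $\EXT_{n-2}$. If $Y\leq1$ were a counterexample to $\STP_n$, then $\mathsf{HAC}_{\mathsf{int}}$ would provide a standard $\Phi$ such that each standard $Z\leq1$ differs from $Y$ on an entry of $\Phi(Z)$. This contradicts $\SFF_n(\Theta)$, since the entries of $\Theta(\Phi)$ are standard. Therefore
\[
\Po\vdash(\forall^{\st}\mu_1,\Theta,\Xi,a)(\exists^{\st}b)\big[\Delta\to\varphi_0(a,b)\big].
\]
By Theorem~\ref{extract}, $\RCAo+(\exists\mu_1,\Theta,\Xi)\Delta$ proves $\varphi$. For $n\leq3$, this is the third system in part (a).

Thirdly, suppose that the latter system proves $\varphi$. Let $N\models\mathsf T_n$ and $a\in N$, and form $M$ and $A$ as above. By Theorem~\ref{model}, some $b$ in $A$ satisfies $\varphi_0(a,b)$. This $b$ belongs to $N$, which has the same numbers as $A$. So $N\models\varphi$, and hence $\mathsf T_n\vdash\varphi$. \qed

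\section{The weak fan functional and related topics}\label{sec5}
In this section, we show that the measure-theoretic weakening of Standard Part behaves in the opposite way.

A \emph{weak fan functional} $\Lambda$ takes $G^2$ and $k^0$ to a finite list of binary sequences $g$ such that the neighbourhoods $[\overline gG(g)]$ cover a set of measure at least $1-2^{-k}$ \cite[\S2.1]{NS2}. The nonstandard axiom $\mathsf{LMP}$ says that for every binary tree of non-infinitesimal measure, some standard binary sequence has all its standard initial segments in the tree. Over $\Po$, this axiom follows from the existence of a standard $\Lambda$ \cite[\S2.2]{NS2}.

Normann and Sanders construct a $\Lambda$ that, together with $\mu$, computes only hyperarithmetical functions \cite{NS2}. Kreuzer \cite{Kre} proves a conservation theorem for a functional giving Lebesgue measure. We obtain the exact strength of $\Lambda$.

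\begin{thm}\label{weak}
Every countable model $N$ of $\ACA$ is the second-order part of a model of $\ACA^\omega$ that contains a weak fan functional.
\end{thm}
\begin{proof}
`Almost all' means `outside a null $G_\delta$ set coded in $N$', and arithmetical formulas may have parameters from $N$. We use the usual measure theory of arithmetical sets, which $\ACA$ proves for each fixed formula. Such sets are approximated by closed subsets and open supersets, arithmetically in the parameters, and they satisfy countable additivity and Fubini's theorem.

Apply Section~\ref{plots}, where $\C$ consists of the pairs $(x,i)$ of a binary sequence and a number in $N$. Let $\mathcal T$ consist of the maps $(x,i)\mapsto(x\circ f,f'(i))$, with $f,f'\in N$ and $f$ injective. Let $P_0$ consist of the maps that agree with an arithmetical function for almost all $x$ and all $i$. Using $(x,\langle i,j\rangle)\mapsto(x,i)$ and the plot $(x,\langle i,j\rangle)\mapsto j$, one sees that the plots of level one are also the maps that are arithmetical almost everywhere. Hence the objects of level one are those of $N$. Arithmetical operations preserve such plots, so $A\models\ACA^\omega$.

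As $N$ is countable, there is an external sequence $(r_j)_{j\in\omega}$ of binary sequences in $N$ such that each coded null set contains only finitely many $r_j$. We view each binary sequence $r$ as a sequence of columns $r^m$. Say that $r$ \emph{samples} $G$ if $\bigcup_m[\overline{r^m}G(r^m)]$ has measure one.

If $G$ is arithmetical, then almost every $r$ samples $G$. Indeed, the sets $B_s:=\{y:\overline yG(y)=s\}\subseteq[s]$ partition Cantor space, and almost every $r$ has a column in each $B_s$ of positive measure.

Now let $h$ be a plot of type two. Splitting a binary sequence into its even and odd parts shows that $h(x,i)(y)$ agrees with an arithmetical function $g(x,i,y)$, for all $i$ and all $(x,y)$ outside a null set $B$. By the previous paragraph and Fubini's theorem, almost every $r$ has the following property: for almost all $x$, no $(x,r^m)$ lies in $B$, and $r$ samples $g(x,i,\cdot)$ for all $i$. Therefore
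\begin{equation}\label{sample}
\text{for some $j\in\omega$, $r_j$ samples $h(x,i)$ for almost all $x$ and all $i$.}
\end{equation}
Taking $h$ constant, each $G\in A_2$ is sampled by some $r_j$. Take the first such $r_j$, and let $\Lambda(G,k)$ be the shortest initial list of its columns that covers measure at least $1-2^{-k}$.

It remains to check that $\Lambda$ preserves plots. Let $h$ and $j$ be as in \eqref{sample}. Almost everywhere, $\Lambda(h(x,i),k)$ is arithmetical in the values $h(x,i)(r_l^m)$ with $l\leq j$. For each of these finitely many $l$, the map $(x,\langle i,m\rangle)\mapsto h(x,i)(r_l^m)$ is a plot. So $\Lambda\circ h$ is a plot, and $\Lambda$ belongs to $A$.
\end{proof}

\begin{cor}
For a $\Pi^1_2$-sentence $\varphi$, we have $\Po+\TRa+\mathsf{LMP}\vdash\varphi^{\st}$ if and only if $\ACA\vdash\varphi$.
\end{cor}
\begin{proof}
Given $\TRa$, the standard sets satisfy $\ACA$, as in Lemma~\ref{basic}(2). For the other direction, apply term extraction as in the proof of Theorem~\ref{main}, now with standard $\mu$ and $\Lambda$. Then use Theorem~\ref{weak}.
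\end{proof}

Finally, we mention two cases that are not settled here. We have not determined the strength of $\STP_n$ when only $\TRa$ is available, since our lower bounds start from the decidability of well-foundedness. For $n\geq4$, our results place $\Po+\TRb+\STP_n$ between $\Z_3$ and $\Z_n$, and we do not know whether standard extensionality is needed to reach the upper end.

\begin{thebibliography}{99}
\bibitem{BBS} B.~van den Berg, E.~Briseid, and P.~Safarik, \emph{A functional interpretation for nonstandard arithmetic}, Ann. Pure Appl. Logic 163 (2012), 1962--1994.
\bibitem{EX} M.~Escard\'o and C.~Xu, \emph{A constructive manifestation of the Kleene--Kreisel continuous functionals}, Ann. Pure Appl. Logic 167 (2016), 770--793.
\bibitem{KK} P.~Koepke and M.~Koerwien, \emph{Ordinal computations}, Math. Structures Comput. Sci. 16 (2006), 867--884.
\bibitem{Koh} U.~Kohlenbach, \emph{Higher order reverse mathematics}, in: Reverse Mathematics 2001, Lect. Notes Log. 21, ASL, 2005, 281--295.
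\bibitem{Kre} A.~Kreuzer, \emph{Measure theory and higher order arithmetic}, Proc. Amer. Math. Soc. 143 (2015), 5411--5425.
\bibitem{Nel} E.~Nelson, \emph{Internal set theory: a new approach to nonstandard analysis}, Bull. Amer. Math. Soc. 83 (1977), 1165--1198.
\bibitem{NS1} D.~Normann and S.~Sanders, \emph{Computability Theory, Nonstandard Analysis, and their connections}, J. Symb. Log. 84 (2019); arXiv:1702.06556.
\bibitem{NS2} D.~Normann and S.~Sanders, \emph{The strength of compactness in Computability Theory and Nonstandard Analysis}, Ann. Pure Appl. Logic 170 (2019); arXiv:1801.08172.
\bibitem{San} S.~Sanders, \emph{Grilliot's trick in Nonstandard Analysis}, Log. Methods Comput. Sci. 13(4:23) (2017).
\bibitem{Sch} N.~Schweber, \emph{Transfinite recursion in higher reverse mathematics}, J. Symb. Log. 80 (2015), 940--969.
\bibitem{Sho} R.~A.~Shore, \emph{Reverse mathematics, countable and uncountable: a computational approach}, in: Effective Mathematics of the Uncountable, Lect. Notes Log. 41, ASL, 2013.
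\bibitem{Sim} S.~G.~Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.
\bibitem{Tro} A.~S.~Troelstra (ed.), \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}, Lecture Notes in Math. 344, Springer, 1973.
\bibitem{Zbi} P.~Zbierski, \emph{Models for higher order arithmetics}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 19 (1971), 557--562.
\end{thebibliography}
\end{document}
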